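# The first violated assumption: a short proof of the synthesis theorem for most general winning secure equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayak and Schmuck proved that iteratively refining permissive assumptions yields most general winning secure equilibria (GWSE), in exponential time for parity objectives. We derive soundness from one observation: the player who owns the earliest computed assumption that a play violates loses both her original and her new objective. The argument covers all three of their algorithms, allows arbitrary objectives, and also gives security against coalitions. We then verify the parity implementation directly and improve its time bound by a factor of the number of players.

## 1. Previous results and what is new

Secure equilibria are due to Chatterjee, Henzinger and Jurdziński [2]. Nayak and Schmuck [1] introduced GWSE and three algorithms for finding them: ComputeGE, AComputeGE and OComputeGE. These build on the permissive assumptions of [3] and the contracts of [4]. The main result of [1], its Theorems 1–3, is:

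> Every specification profile returned by one of these algorithms is a GWSE. On a $k$-player parity game with $n$ vertices, $m$ edges and $d$ priorities, OComputeGE terminates in time $O(k^2m(2n+2m)^{d+2})$.

The only earlier proof I know is the one in [1]. Related later work [5, 6] concerns equilibria given by single strategy profiles. I have not compared the text of Nayak's thesis [7].

The soundness proof in [1] has four stages:

1. It follows a failed subroutine call through two further rounds, using the sufficiency of the assumptions.
2. It proves two invariants by induction on the rounds.
3. It proves generality by two separate language inclusions.
4. It derives security from generality and one of the invariants.

To reach OComputeGE, it then passes through AComputeGE. This uses a proposition that the assumption subroutine returns equivalent answers on two different games.

**What is new.** Section 3 replaces the four stages by one claim about a single play, of which generality and security are immediate instances. The passage through AComputeGE and the equivalence proposition are no longer needed. The conclusion is also stronger: the equilibria withstand coalitions, and $k^2$ becomes $k$.

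No lemma proved in [1] is used. The algorithms and their auxiliary games are those of [1], and the table and round count in Section 4 condense and sharpen arguments given there. The only outside facts needed are the specifications and running times of the subroutines that the algorithms call.

Considering a first failure is a familiar idea in assume-guarantee reasoning [8, 9], where "first" refers to time along an execution. Here it refers to the order in which the assumptions were computed, so they need not be safety properties.

## 2. Definitions and statement

A game is played on a finite directed graph $G=(V,E)$ with initial vertex $v_0$, in which every vertex has a successor. Put $n=|V|$ and $m=|E|$. Each vertex belongs to one of the players $1,\dots,k$, and $E_i$ is the set of edges leaving the vertices of player $i$.

A *play* is an infinite path, starting anywhere. Player $i$ has an *objective* $F_i$, which is a set of plays. Put $F=\bigcap_iF_i$. A *parity* objective assigns a priority to each vertex and consists of the plays whose largest recurring priority is even.

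A *strategy* chooses a successor after each finite path ending in a vertex of its player. It *enforces* a set $Y$ if every play from $v_0$ consistent with it lies in $Y$. A profile of strategies, one for each player, determines a single play from $v_0$, its *outcome*.

Let $K$ be a set of players. A strategy profile is *$K$-secure* if the following holds: whenever only players in $K$ change their strategies and the resulting outcome lies in $F_i$ for all $i\in K$, that outcome lies in $F$. For $K=\varnothing$, this says that the profile's own outcome lies in $F$.

A *winning secure equilibrium* (WSE) is a profile that is $K$-secure whenever $|K|\le1$. This restates [1, Def. 2]. A profile that is $K$-secure for every $K$ is a *strong secure equilibrium* [5] in which everyone wins.

A tuple $(H_i)$ of sets of plays is a *GWSE* [1, Def. 3] if it is:

- **general:** $\bigcap_iH_i=F$;
- **realizable:** each player $i$ can enforce $H_i$;
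- **secure:** every profile in which each player $i$ enforces $H_i$ is a WSE.

### The loop

All three algorithms run the following loop. Initially each $A_i$ is the set of all plays. Write $A_{-i}=\bigcap_{j\ne i}A_j$.

1. **Test.** Put $H_i=A_i\cap(\overline{A_{-i}}\cup F_i)$. If each player $i$ can enforce $H_i$, return $(H_i)$.
2. **Update.** For each $i$, call a subroutine that returns either False (the empty set) or a set $X_i$ with
$$X_i\supseteq A_{-i}\cap F_i. \tag{P}$$
3. Replace each $A_i$ by $A_i\cap X_i$. If nothing changed, return False. Otherwise start another round.

In ComputeGE, $X_i$ is an *adequately permissive assumption* for $A_{-i}\cap F_i$. Condition (P), called permissiveness, is part of the definition of that notion. AComputeGE drops some conjuncts of this assumption, which enlarges $X_i$ and so preserves (P). OComputeGE is described in Section 4.

**Theorem.**

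**(a)** For arbitrary objectives and any subroutine as in step 2, every tuple $(H_i)$ returned by the loop is a GWSE. Moreover, every profile in which each player $i$ enforces $H_i$ is $K$-secure for all $K$.

**(b)** For parity objectives with at most $d$ priorities, OComputeGE is an instance of the loop, so (a) applies to it. It stops within $2m+1$ rounds and runs in time $O(km(2n+2m)^{d+2})$.

## 3. Proof of (a)

Suppose the loop returns $(H_i)$. Realizability is exactly the test that was passed.

Call each set $X_i$ produced during the run a *clause owned by $i$*. At every stage, $A_i$ is the intersection of the clauses that $i$ owns so far. Hence the returned $H_i$ is contained in every clause owned by $i$. Since $H_i$ can be enforced, it is nonempty, so no clause is False.

**Claim.** *A play that lies in $F_i\cup H_i$ for every $i$ lies in $F_i\cap H_i$ for every $i$.*

*Proof.* Suppose the play violates some clause. Choose such a clause $X$ from the earliest possible round, and let $i$ be its owner. The play is not in $H_i$, because $H_i\subseteq X$. Nor is it in $F_i$: it satisfies all clauses of earlier rounds, so (P) would then put it in $X$. This contradicts the hypothesis.

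The play therefore lies in every final $A_j$. On such plays $H_i$ and $F_i$ agree, by the definition of $H_i$. This proves the claim.

Applying the claim to the plays of $\bigcap_iF_i$ and of $\bigcap_iH_i$ shows that these two sets are equal. This is generality.

For security, let each player $i$ enforce $H_i$, and let the players in $K$ deviate so that the outcome lies in $F_i$ for all $i\in K$. The outcome still lies in $H_i$ for all $i\notin K$. By the claim, it lies in $F$. ∎

This proves Theorems 1 and 2 of [1].

## 4. Proof of (b)

We check that OComputeGE satisfies (P) and performs the test correctly, and then count its steps. Put $N=2n+2m$.

### Representation

OComputeGE stores $A_i$ as two sets $S_i,C_i\subseteq E_i$, called *unsafe* and *co-live*. A play lies in $A_i$ if it never uses an edge of $S_i$ and uses edges of $C_i$ only finitely often. Such assumptions are intersected by taking unions of the edge sets, and step 3 compares the edge sets.

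We make three implementation conventions explicit:

- An unsafe edge is removed from $C_i$. This does not change $A_i$.
- If a subroutine returns False, the algorithm returns False, since no later test could succeed.
- In the auxiliary games below, a vertex whose edges have all been deleted gets an edge to a sink of odd priority.

Fix $i$, and put $S'=\bigcup_{j\ne i}S_j$ and $C'=\bigcup_{j\ne i}C_j$. The four sets $S_i,C_i,S',C'$ are pairwise disjoint. Give the vertices of $G$ the priorities of $F_i$. To *mark an edge with $p$* means to subdivide it by a new vertex of priority $p$. In both auxiliary games, player $i$ faces a single opponent, who controls the other players' vertices, the subdivision vertices and the sink.

### The update satisfies (P)

The update [1, Alg. 2] deletes $S'$ from $G$ and marks the edges of $C'$ with an odd priority at least as large as all others. It then runs the procedure of Anand, Mallik, Nayak and Schmuck, whose specification is as follows [3, Thm. 4]:

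> Given a parity game with at most $N$ vertices and a designated player, the procedure returns in time $O(N^4)$ a conjunction satisfied by every play that meets the parity condition. Its conjuncts are unsafe-edge and co-live-edge conditions on that player's edges, and liveness conditions.

If no play from $v_0$ meets the parity condition, the update returns False. Otherwise $X_i$ consists of the unsafe and co-live conjuncts for player $i$.

A play in $A_{-i}\cap F_i$ uses no deleted edge and passes through marked edges only finitely often. Its subdivided version therefore meets the new parity condition, and so satisfies all the conjuncts. Those kept in $X_i$ concern only $E_i$, which was left untouched. Hence the original play lies in $X_i$, which is (P).

### The test is correct

Let $h$ be the least even number that is at least every priority of $F_i$. The test [1, Alg. 3] solves a parity game $T$ made from two copies of $G$, starting at $v_0$ in the first copy.

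- In both copies, delete $S_i$ and mark the edges of $C_i$ with $h+1$.
- In the first copy, keep the vertex priorities and mark the edges of $C'$ with $h$. Mark each edge of $S'$ with $0$ and redirect it to its target in the second copy.
- In the second copy, give the vertices of $G$ priority $0$.

A strategy enforcing $H_i$ never uses $S_i$, and a winning strategy in $T$ never lets the play reach the sink. Erasing marks and copy labels identifies the sink-free plays of $T$ from $v_0$ with the plays of $G$ from $v_0$ that avoid $S_i$. This identification works move by move and preserves who chooses, so it transfers strategies in both directions.

For a play that avoids $S_i$, read the first row that applies:

| The play | Largest recurring priority in $T$ | Is it in $H_i$? |
|---|---|---|
| uses $C_i$ infinitely often | $h+1$ | no: it is outside $A_i$ |
| uses $S'$ | $0$ | yes: it is in $A_i\setminus A_{-i}$ |
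| uses $C'$ infinitely often | $h$ | yes: it is in $A_i\setminus A_{-i}$ |
| does none of these | the same as in $G$ | exactly when it is in $F_i$ |

In every row, the priority is even exactly when the play is in $H_i$. So player $i$ wins $T$ exactly when she can enforce $H_i$. Thus OComputeGE is an instance of the loop.

### Running time

Each edge belongs to one player, and its status can only advance in the order *unrestricted, co-live, unsafe*. Every round but the last advances some edge. Hence there are at most $2m+1$ rounds, each with at most $k$ tests and $k$ updates.

The game $T$ has at most $N$ vertices and $M=O(N)$ edges. With the usual numbering $0,\dots,d-1$ of the input priorities, it has $p\le d+2$ priorities. Zielonka's algorithm [10] solves it in time $O(MN^{p-1})=O(N^{d+2})$.

(If the input priorities are $d$ arbitrary values, then $p\le d+3$. The choice of solver is left free in [1], and small progress measures [11] take time $O(pMN^{\lceil p/2\rceil})$, which is again $O(N^{d+2})$.)

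An update takes time $O(N^4)$. For $d\ge2$, the total is therefore $O(kmN^{d+2})$.

For $d=1$, each objective is empty or contains all plays. Then either the first test succeeds or an update in the first round returns False. That single round costs $O(kN^4)=O(kmN^3)$, since $N\le4m$. ∎

This proves Theorem 3 of [1].
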